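\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\pa{\partial}
\def\ep{\epsilon}

\begin{document}

\title[Convergence in time heterogeneous lattice KPP equations]{Asymptotic phase and convergence to transition fronts for lattice KPP equations in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice KPP equations whose growth rate is an arbitrary bounded function of time with positive least mean. We first show that every spreading solution with finitely supported datum converges, on each half-line, to a constant translate of one continuous profile, and we determine exactly which initial data share this behavior. Next, we construct transition fronts with continuous profiles for the whole range of possible decay rates, endpoint included, and prove a uniqueness theorem for them. Finally, we decide which of these fronts a solution approaches. In particular, solutions with finitely supported data take the shape of a transition front if and only if the upper average of the growth rate over the future does not exceed its lower average over the past.
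\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of solutions of
\begin{equation}\label{main}
\dot u_i(t)=u_{i+1}(t)-2u_i(t)+u_{i-1}(t)+u_i(t)f(t,u_i(t)),\qquad i\in\Z .
\end{equation}
Put $a(t)=f(t,0)$ and $F(t)=\int_0^ta(\tau)d\tau$. Our standing hypotheses are the following.

\medskip
\noindent{\bf (H1)} $f$ is measurable in $t$, $a$ is bounded, and there are $0<m_0\le M_0$ such that
$$0\le f(t,u)-f(t,v)\le M_0(v-u),\qquad f(t,u)\le a(t)-m_0u\qquad\text{for }0\le u\le v .$$

\noindent{\bf (H2)} $\inf_t\big(f(t,u)-f(t,v)\big)>0$ for $0<u<v$, and
$$\bar f_{\inf}:=\liminf_{t-s\to\infty}\frac{F(t)-F(s)}{t-s}>0 .$$

These are the hypotheses of Cao and Shen \cite{CS}, with less regularity. The Lipschitz bound and the strict decrease in $u$ are taken uniformly in $t$, as they are in the proofs of \cite[Propositions 2.2 and 2.3]{CS}. No periodicity, recurrence or ergodicity is assumed.

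All solutions of \eqref{main} in this paper are nonnegative and bounded. We write $u(t;s,u^0)$ for the solution equal to $u^0$ at time $s$, and call a solution \emph{entire} if it is defined for all $t\in\R$. There is a unique spatially homogeneous entire solution $u^+(t)$ with $\inf u^+>0$, and it attracts all data with positive infimum, uniformly in the initial time (see \cite[Theorem 1.1]{CS} and Section 2). As in \cite{BH,CS}, an entire solution $0<u<u^+$ is a \emph{transition front} if, for some integer valued function $J$,
$$u_{J(t)-k}(t)-u^+(t)\to0,\qquad u_{J(t)+k}(t)\to0\qquad\text{as }k\to\infty,\text{ uniformly in }t\in\R .$$

In homogeneous media, the link between fronts and the Cauchy problem is classical. For $u_t=u_{xx}+u(1-u)$, Kolmogorov, Petrovsky and Piskunov \cite{KPP} showed that the solution with step datum takes the shape of the slowest wave. Uchiyama \cite{Uc} and Bramson \cite{Br} showed how the decay of the datum selects the wave. Bramson also showed that front-like data with $\int^\infty xe^{x}u_0\,dx<\infty$ all lead to the same front position, up to a convergent shift. For the logarithmic delay and convergence to the slowest wave on homogeneous lattices, see \cite{BFRZ,Hu}.

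For general time dependence, Nadin and Rossi \cite{NR} constructed transition fronts of the reaction-diffusion equation. For \eqref{main}, Cao and Shen \cite[Theorems 1.2--1.4]{CS} bounded the spreading speeds by the least and greatest means of $a$. They also constructed fronts with continuous profiles for all decay rates below a number $\mu^*$, and one further front with the smallest least mean speed. In \cite{CS2} they proved that the fronts with decay rate below $\mu^*$ are stable under perturbations with asymptotically the same tail, and unique among fronts with that tail; see also \cite{CG,Sh}. Other results on spreading speeds are in \cite{BN,JZ,LZ}, and critical waves are studied in \cite{Na}. Finer asymptotics are known when the medium has more structure, for instance when it has limits as $t\to\pm\infty$ \cite{HR} or varies on a macroscopic time scale \cite{MZ,Ma}. We know of no published counterpart of the convergence theorems of \cite{KPP,Br} for arbitrary time dependence. Our purpose is to prove one.

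Let
$$h(\mu)=e^\mu+e^{-\mu}-2,\qquad \ell(\mu)=\mu h'(\mu)-h(\mu).$$
The function $\ell$ increases from $0$ to $\infty$ on $[0,\infty)$. Define $\mu^*,\mu^-,\mu^+>0$ by
$$\ell(\mu^*)=\bar f_{\inf},\qquad \ell(\mu^-)=\liminf_{t\to-\infty}\frac{F(t)}t,\qquad \ell(\mu^+)=\limsup_{t\to+\infty}\frac{F(t)}t .$$
Here $\mu^*$ is the number from \cite{CS}. We have $\mu^*\le\min\{\mu^-,\mu^+\}$, and the inequality can be strict.

We begin with spreading. Fix $\delta_0=\frac12\inf u^+$ and $\Lambda>0$ with $\ell(\Lambda)>\|a\|_\infty$. Define $U(x,t)$, for $x\in\R$ and $t\ge0$, by requiring that $U(x,0)=\min\{\delta_0,e^{-\Lambda x}\}$ and that $u_i(t)=U(i-\xi,t)$ solve \eqref{main} for every $\xi\in\R$. The function $U$ is continuous and nonincreasing in $x$. For large $t$ it passes from $u^+(t)$ to $0$ across an interface of bounded width, whose position we denote by $J(t)$ (see Lemma \ref{width}).

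\begin{theorem}\label{thm1}
There is a positive sequence $\{\varphi_j\}_{j\ge0}$, with $\varphi_{j+1}/\varphi_j\to e^{\mu^+}$, such that the following holds for every bounded $u^0\ge0$, $u^0\ne0$.
\begin{itemize}
\item[(1)] If $\sum_{j\ge0}\varphi_ju^0_j<\infty$, then there is a unique $\xi\in\R$ such that
$$\lim_{t\to\infty}\ \sup_{i\ge0}|u_i(t;0,u^0)-U(i-\xi,t)|=0 .$$
\item[(2)] If $\sum_{j\ge0}\varphi_ju^0_j=\infty$, then for every $k\in\Z$,
$$\lim_{t\to\infty}\ \sup_{0\le i\le J(t)+k}|u_i(t;0,u^0)-u^+(t)|=0 .$$
\end{itemize}
\end{theorem}

\begin{remark}
(1) By reflection, a nonzero finitely supported datum has a phase $\xi$ in each direction. Thus these solutions differ, up to an error $o(1)$, only through two real numbers.

(2) The spreading speed interval of \cite{CS} is therefore $[c_*,c^*]=[\liminf J(t)/t,\limsup J(t)/t]$. Lemma \ref{speed} recovers the lower bound of \cite[Theorem 1.2(1)]{CS} and gives $c^*=h'(\mu^+)$. Theorem \ref{thm1} applies also when $c_*<c^*$.

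(3) The sequence $\varphi_j$ takes the place of Bramson's weight $xe^x$. It is obtained as a limit in Proposition \ref{spine}. We do not give closed formulas for $\varphi_j$ or $J(t)$.
\end{remark}

Next, we consider transition fronts. For $\mu>0$, let $\cF_\mu$ be the set of positive entire solutions such that
$$u_{i-1}(t)\le e^\mu u_i(t)\quad\text{for all }t,i,\qquad \lim_{i\to\infty}\frac{\ln u_i(0)}i=-\mu .$$

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(1)] Every entire solution satisfies $u_{i\pm1}(t)\le e^{\mu^-}u_i(t)$. In particular, no transition front has a decay rate greater than $\mu^-$.
\item[(2)] For each $0<\mu\le\mu^-$ there is a continuous function $\Phi_\mu(x,t)$ on $\R\times\R$, strictly decreasing in $x$, such that $\cF_\mu$ consists exactly of the solutions $u_i(t)=\Phi_\mu(i-\xi,t)$, $\xi\in\R$. All of them are transition fronts.
\end{itemize}
\end{theorem}

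\begin{remark}
By their construction, the fronts of \cite[Theorem 1.3]{CS} belong to $\cF_\mu$ with $\mu<\mu^*$. The front of \cite[Theorem 1.4]{CS} arises as in our proof with $\mu=\mu^*$; no continuous profile was obtained for it there.
\end{remark}

We then relate the Cauchy problem to these fronts.

\begin{definition}
Let $u^0\ge0$, $u^0\ne0$ be bounded, and let $0<\bar\mu\le\mu^+$. We say that $u^0$ has {\rm effective exponent} $\bar\mu$ if
$$\bar\mu<\mu^+\ \text{ and }\ \lim_{j\to\infty}\frac{\ln u^0_j}j=-\bar\mu,\qquad\text{or}\qquad \bar\mu=\mu^+\ \text{ and }\ \limsup_{j\to\infty}\frac{\ln u^0_j}j\le-\mu^+ .$$
A solution $u$ {\rm converges in shape} to $\Phi_\beta$ if there is a real function $y(t)$ such that
$$\lim_{t\to\infty}\ \sup_{i\ge0}|u_i(t)-\Phi_\beta(i-y(t),t)|=0 .$$
\end{definition}

\begin{theorem}\label{thm3}
Let $u^0$ have effective exponent $\bar\mu$, and let $u(t)=u(t;0,u^0)$.
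\begin{itemize}
\item[(1)] For $0<\beta\le\mu^-$, $u$ converges in shape to $\Phi_\beta$ if and only if $\min\{\beta,\mu^+\}=\bar\mu$.
\item[(2)] If $\bar\mu>\mu^-$, then $\limsup_{t\to\infty}\inf_v\sup_{i\ge0}|u_i(t)-v_i(t)|>0$, where $v$ ranges over all entire solutions.
\item[(3)] If $\mu^+<\beta\le\mu^-$ and $\sum_{j\ge0}\varphi_ju^0_j<\infty$, then the shift $y(t)$ in (1) can be taken constant.
\end{itemize}
\end{theorem}

\begin{corollary}
A solution with nonzero finitely supported datum converges in shape to one of the fronts $\Phi_\beta$ if and only if
$$\limsup_{t\to+\infty}\frac1t\int_0^tf(\tau,0)d\tau\ \le\ \liminf_{t\to+\infty}\frac1t\int_{-t}^0f(\tau,0)d\tau .$$
If this fails, the solution does not approach the set of entire solutions.
\end{corollary}

The condition holds whenever $\lim_{|t|\to\infty}F(t)/t$ exists. This covers periodic, almost periodic and uniquely ergodic media, and almost every realization of a stationary ergodic medium satisfying (H1) and (H2).

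The proofs use the random walk conditioned by a solution, a Doob transform akin to the spine of a branching process \cite{LPP}. The main tool is a Liouville theorem for such walks (Proposition \ref{liouville}), which we apply once toward the future and once toward the past. For a fixed barrier, uniqueness of the harmonic function of the killed walk is used in a similar spirit in \cite{AM}. Our proof doubles the space variable, as in concavity maximum principles \cite{Ko}. Lemma \ref{barrier} is a quantitative form of the zero number argument of \cite[Lemma 5.3]{CS}. Lemma \ref{grad} is an estimate of Li--Yau type; see \cite{GWZ} for such estimates for the homogeneous reaction-diffusion equation.

Section 2 contains the estimates just mentioned and the Liouville theorem. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary}

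In this section, we first attach random walks to solutions. We then estimate the tails of solutions from above and from below, and finally prove the Liouville theorem.

From now on we write $u(t,i)$ for $u_i(t)$, and $x_+=\max\{x,0\}$. Let $\Delta$ be the discrete Laplacian, and put
$$\sigma u(t,i)=u(t,i+1),\qquad \cL=\pa_t-\Delta-a(t),\qquad q[u]=a(t)-f(t,u).$$
Then \eqref{main} reads $\cL u+q[u]u=0$, and $m_0u\le q[u]\le M_0u$. Time derivatives are understood almost everywhere. The functions
$$\psi_\mu(t,i)=e^{-\mu i+h(\mu)t+F(t)}$$
solve $\cL\psi_\mu=0$. For $\nu>0$ and $-\infty\le s\le t$, let
$$D_\nu(s,t)=\sup_{s\le r\le t}\big\{\ell(\nu)(t-r)-F(t)+F(r)\big\}.$$
This is bounded uniformly in $s,t$ if $\nu<\mu^*$, and $D_\nu(-\infty,0)<\infty$ if $\nu<\mu^-$. If $\nu<\mu^+$, then $F(t)-\ell(\nu)t$ is unbounded above on $[0,\infty)$, and its record times show that
\begin{equation}\label{record}
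D_\nu(0,t_n)=0\quad\text{for some sequence }t_n\to\infty .
\end{equation}

We use the weak and strong comparison principles freely. Sums of solutions, and multiples $Cu$ with $C\ge1$, are super-solutions. Hence the inequalities $\sigma^{\pm1}u\le Cu$, $C\geq 1$, are preserved in time.

The stated properties of $u^+$ hold under (H1) and (H2) for the following reason. The sub-solution $e^{F(t)}/(M_0\int_{-\infty}^te^F)$ is bounded away from $0$ and lies below the super-solution $\|a\|_\infty/m_0$. For any positive homogeneous solution $v$, the quantity $|\ln(v/u^+)|$ is nonincreasing, and decreases at a uniform rate while it stays away from $0$. Combining this attraction with continuous dependence on compact sets, we get:

\medskip
\noindent{\bf (A)} Given $\delta,\ep,B>0$, there are $T,L>0$ such that, if a solution $u\le B$ satisfies $u(t-T,j)\ge\delta$ for $|j-i|\le L$, then $|u(t,i)-u^+(t)|\le\ep$.
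\medskip

A \emph{path} is an integer valued function of time with jumps $\pm1$, finitely many on bounded intervals. For a path $X$ and a function $V$, put $I_s^t(V)=\int_s^tV(r,X_r)dr$. Let $P^\mu_{t,i}$ be the law of the walk that starts at $X_t=i$, runs backward in time, and jumps left at rate $e^\mu$ and right at rate $e^{-\mu}$. We write $P_{t,i}=P^0_{t,i}$, and denote expectations by the same letter as the measure.

A solution $w$ is called \emph{regular} if it is positive and the ratios $\sigma^{\pm1}w/w$ are bounded. For such $w$, let $Q^w_{t,i}$ be the law of the backward chain from $(t,i)$ that jumps from $j$ to $j\pm1$ at rate $w(r,j\pm1)/w(r,j)$. On paths restricted to $[s,t]$,
\begin{equation}\label{doob}
w(t,i)\,Q^w_{t,i}=w(s,X_s)\,e^{F(t)-F(s)-I_s^t(q[w])}\,P_{t,i}.
\end{equation}
By the Feynman--Kac formula, if $z$ is bounded and $\cL z+q[w]z\le0$, then $(z/w)(s,X_s)$ is a $Q^w$-submartingale as $s$ decreases.

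We need two standard facts about nearest neighbor chains. First, two chains started in order can be coupled to stay in order if, at each site, the left one has the larger left rate and the smaller right rate. We call this the \emph{monotone coupling}. Second, the fundamental solution $p$ of $\cL+V$, with $V$ bounded, is totally positive \cite{KM}:
\begin{equation}\label{tp}
p(t,i;s,j')\,p(t,i';s,j)\le p(t,i;s,j)\,p(t,i';s,j')\qquad(i\le i',\ j\le j').
\end{equation}
Indeed, two crossing paths meet, and they can be exchanged at their first meeting.

\begin{lemma}\label{ratio}
Let $u,w$ be solutions on $[s,t]$, with $w$ regular, and let $\Theta=2M_0/m_0$.
\begin{itemize}
\item[(1)] Along the path, $(1-u/w)_+$ and $(u/w-C)_+$, for $C\ge1$, are $Q^w$-submartingales as time decreases.
\item[(2)] $\big(1-\Theta u(t,i)/w(t,i)\big)_+\le Q^w_{t,i}\big[e^{-M_0I_s^t(u)}\big]$.
\end{itemize}
\end{lemma}

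\begin{proof}
If $\cL z+Vz\le0$ wherever $z>0$, then $\cL z_++Vz_+\le0$ everywhere. Part (1) follows from this and the identity $(\cL+q[w])u=(q[w]-q[u])u$.

For (2), let $z=w-\Theta u$. Where $z>0$, we have $q[w]-q[u]\ge m_0w-M_0u\ge m_0z/2$, and so $\cL z+(q[w]+M_0u)z\le0$. Since $z_+\le w$ at time $s$, the Feynman--Kac formula and \eqref{doob} give (2).
\end{proof}

\begin{lemma}\label{barrier}
Let $u,w$ be as in Lemma \ref{ratio}, with $u(t,i)<w(t,i)$. Call a path $Y$ from $(t,i)$ a {\rm barrier} if $u(r,Y_r)<w(r,Y_r)$ for all $r\in[s,t]$. The barriers have $Q^w_{t,i}$-probability at least $1-u(t,i)/w(t,i)$. For each barrier $Y$ and each $k\ge0$,
$$u(t,i+k)\le w(t,i+k)+e^{F(t)-F(s)}P_{t,i+k}\big[(u-w)_+(s,X_s);\ X_s>Y_s\big].$$
\end{lemma}

\begin{proof}
For the first claim, stop the submartingale $(1-u/w)_+\le1$ when it vanishes. For the second, note that $\cL(u-w)_+\le0$, so $e^{-F}(u-w)_+$ is a $P$-submartingale along the path. Stop it when $X$ meets $Y$, where it vanishes. Almost surely $X$ does not jump at a jump time of $Y$, so it cannot cross $Y$ without meeting it.
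\end{proof}

For $\mu>0$, a \emph{$\mu$-solution started at $s$} is a solution $w$ with $w(s,\cdot)=\min\{\delta_0,\Psi(s,\cdot)\}$, where $\Psi$ is a positive multiple of $\psi_\mu$. We call $\Psi$ its \emph{majorant}. We have $w\le\Psi$ and $w\le\sigma^{-1}w\le e^\mu w$, so $w$ is regular.

\begin{lemma}\label{tail}
Given $0<\mu<\nu$ and $D\ge0$, there is $\theta>0$ such that the following holds whenever $D_\nu(s,t)\le D$.
\begin{itemize}
\item[(1)] If $w$ is a $\mu$-solution started at $s$ whose majorant satisfies $\Psi(t,i)\le2\theta$, then $w(t,i)\ge\frac34\Psi(t,i)$, and $Q^w_{t,i}\le\frac43P^\mu_{t,i}$ on paths restricted to $[s,t]$.
\item[(2)] If $u$ is a $\beta$-solution started at $s$ with $\beta\ge\mu$, then
\begin{equation}\label{steep}
u(t,i)<\theta\quad\Longrightarrow\quad u(t,i+k)\le2e^{-\mu k}u(t,i)\ \text{ for all }k\ge0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
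(1) By \eqref{doob} and the corresponding formula for $\psi_\mu$,
$$w(t,i)Q^w_{t,i}=\Psi(t,i)\min\{1,\delta_0/\Psi(s,X_s)\}\,e^{-I_s^t(q[w])}P^\mu_{t,i}.$$
Moreover, $q[w]\le M_0\Psi$ and $\Psi(r,X_r)\le\Psi(t,i)e^{D+Z(t-r)}$, where
$$Z(\tau)=\mu(i-X_{t-\tau})-(h(\mu)+\ell(\nu))\tau .$$
Under $P^\mu_{t,i}$, $Z$ is a L\'evy process with mean $(\ell(\mu)-\ell(\nu))\tau<0$, and its law does not depend on $(t,i)$. Thus $\sup e^Z$ and $\int_0^\infty e^Z$ are finite almost surely, and (1) follows for small $\theta$.

(2) Take $w$ as in (1) with $\Psi(t,i)=2u(t,i)$. Then $w(t,i)>u(t,i)$, so there is a barrier $Y$. Since $\beta\ge\mu$, the inequality $u(s,Y_s)<w(s,Y_s)$ extends to all sites on the right of $Y_s$. Lemma \ref{barrier} gives $u(t,i+k)\le w(t,i+k)\le\Psi(t,i+k)$.
\end{proof}

\begin{lemma}\label{width}
Given $\beta>0$, there are $\mu_0,\theta_0>0$ with the following property. If $u$ is a $\beta$-solution started at $s$, then $J_u(t)=\min\{i:u(t,i)<\theta_0\}$ is finite for $t\ge s$, and
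$$u(t,i+k)\le2e^{-\mu_0k}u(t,i)\qquad(i\ge J_u(t),\ k\ge0).$$
Moreover, $u(t,J_u(t)-k)-u^+(t)\to0$ as $\min\{k,t-s\}\to\infty$, uniformly in $u,s,t$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tail}(2) with $\mu_0<\nu<\min\{\beta,\mu^*\}$. Since $u$ is positive and tends to $0$ as $i\to\infty$, \eqref{steep} shows that $J_u(t)$ is finite and gives the stated bound. It follows that $u(t-T,j)\le Ce^{-\mu_0(j-J_u(t-T))}$ for all $j$. Comparison with a multiple of $\psi_{\mu_0}$ gives $J_u(t)\le J_u(t-T)+C(1+T)$. Hence $u(t-T,j)\ge\theta_0$ for $j<J_u(t)-C(1+T)$, and (A) gives the last claim.
\end{proof}

\begin{lemma}\label{grad}
For $\mu>0$ there is a function $\ep_\mu(T)$, tending to $0$ as $T\to\infty$, such that every solution on $[s,t]$ satisfies, with $T=t-s$,
$$u(t,i-1)\le(e^\mu+\ep_\mu(T))\,u(t,i)+e^{F(t)-F(s)}P_{t,i-1}\big[u(s,X_s);\ X_s<i-h'(\mu)T\big].$$
The last term is at most $e^\mu\|u(s,\cdot)\|_\infty\,e^{F(t)-F(s)-\ell(\mu)T}$.
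\end{lemma}

\begin{proof}
Let $N=\lceil i-h'(\mu)T\rceil$, and let $v$ be the solution with $v(s,j)=u(s,j)1_{j\ge N}$. Since $u\ge v$ and $\cL(u-v)\le0$, the difference $(u-v)(t,i-1)$ is bounded by the last term in the statement. The bound on that term is Chernoff's inequality. It remains to estimate $v(t,i-1)/v(t,i)$.

The function $G(r,j)=P_{r,j}(X_s\le N)$ solves $\pa_rG=\Delta G$ and is nonincreasing in $j$. We claim that
$$v(r,j)G(r,j')\le v(r,j')G(r,j)\qquad(j<j',\ r\ge s).$$
At $r=s$ the left side vanishes. By \eqref{tp}, the inequalities are preserved when both functions evolve by the heat semigroup. They are also preserved when $v$ alone evolves by $\dot v=vf(t,v)$. Indeed, the flow maps $g$ of this equation are increasing and satisfy $g(Cv)\le Cg(v)$ for $C\ge1$, while $G(r,j)\ge G(r,j')$. The claim follows from the Lie--Trotter product formula.

Let $S$ be the displacement of the symmetric walk in time $T$, and $k=i-N\le h'(\mu)T$. By the claim,
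$$v(t,i-1)\le\frac{P(S\ge k-1)}{P(S\ge k)}\,v(t,i).$$
The law $\{p_n\}$ of $S$ is log-concave, as a convolution of log-concave laws. Its generating function $e^{T(z+1/z-2)}$ gives $np_n=T(p_{n-1}-p_{n+1})$. Hence $\rho=p_{n-1}/p_n$ satisfies $\rho-1/\rho\le n/T$. For $\mu'>\mu$, it follows that $p_{n-1}\le e^{\mu'}p_n$ when $n\le h'(\mu')T$, and so
$$P(S\ge k-1)\le e^{\mu'}P(S\ge k)+P(S>h'(\mu')T-1).$$
By Cram\'er's theorem, the last term is $o(P(S\ge k))$ as $T\to\infty$. Since $\mu'>\mu$ is arbitrary, the lemma follows.
\end{proof}

Lemmas \ref{ratio} and \ref{grad} use only (H1). We end this section with the Liouville theorem. In its statement time runs forward, and $I(V)=I_\tau^\infty(V)$ for paths started at time $\tau$.

\begin{proposition}\label{liouville}
For $m=1,2$, let $V_m(\tau,j)\ge0$ be bounded, measurable and nonincreasing in $j$, and let $K_m>0$ solve
$$\pa_\tau K_m+\Delta K_m=V_mK_m\qquad\text{on }[0,\infty)\times\Z .$$
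Let $Q^m_{\tau,j}$ be the law of the chain from $(\tau,j)$ with right and left rates $\sigma^{\pm1}K_m/K_m$. Suppose that $V(\tau,j)=\sum_{k\ge j}(V_1+V_2)(\tau,k)$ is locally bounded, and that for both chains and all starting points:
\begin{itemize}
\item[(i)] there is no explosion, and the left rates are bounded;
\item[(ii)] $I(V)<\infty$ almost surely;
\item[(iii)] the asymptotic frequency of left jumps is almost surely $r$, where the constant $r$ is the same for both chains.
\end{itemize}
Then there is $c>0$ such that
$$K_1(\tau,j)\,e^{I(V_1)}Q^1_{\tau,j}=c\,K_2(\tau,j)\,e^{I(V_2)}Q^2_{\tau,j}\qquad\text{for all }(\tau,j).$$
\end{proposition}

\begin{proof}
We first pass to the common potential $V$, which is convex in $j$. Put
$$\eta_m(\tau,j)=Q^m_{\tau,j}[e^{-I(V-V_m)}]\in(0,1].$$
Since $V-V_m$ is nonincreasing in $j$, the monotone coupling shows that $\eta_m$ is nondecreasing in $j$. The function $\tilde K_m=\eta_mK_m$ solves $\pa_\tau\tilde K_m+\Delta\tilde K_m=V\tilde K_m$, and its chain has law $\tilde Q^m=\eta_m^{-1}e^{-I(V-V_m)}Q^m$. The left rate
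$$R^m_j=\tilde K_m(\tau,j-1)/\tilde K_m(\tau,j)$$
is bounded, by (i) and the monotonicity of $\eta_m$. The right rate is $1/R^m_{j+1}$. If $\cG^m$ is the generator, a direct computation gives
\begin{equation}\label{rate}
(\pa_\tau+\cG^m)R^m_j=W_jR^m_j,\qquad W_j=V(\tau,j-1)-V(\tau,j).
\end{equation}
Here $W_j=(V_1+V_2)(\tau,j-1)$ is nonnegative and nonincreasing in $j$. So $R^m$ is a bounded submartingale along the path, and it converges. Its limit is the frequency of left jumps, which is $r$ because $\tilde Q^m\ll Q^m$.

Couple a chain $x$ with law $\tilde Q^1$ and a chain $y$ with law $\tilde Q^2$ as follows. They move independently when $x\ne y$. When $x=y$, they jump together in each direction at the smaller of the two rates, and the one with the larger rate also jumps alone at the excess rate. Let $\cG$ be the generator of the pair, and put
$$d(\tau,x,y)=R^1_x-R^2_y,\qquad H=d_+\,1_{x\le y}.$$
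We claim that $(\pa_\tau+\cG)H\ge0$ almost everywhere. This is clear where $H=0$. Where $H>0$, \eqref{rate} gives
$$(\pa_\tau+\cG)d=W_xR^1_x-W_yR^2_y\ge0,$$
so it is enough to show that $\cG(H-d)\ge0$ there.

Now $H-d$ vanishes at the current state and is nonnegative on $\{x\le y\}$. The pair can leave this set only if $x=y$ and the right rates $b_m=1/R^m_{x+1}$ satisfy $b_1>b_2$. In that case it jumps at rate $b_2$ to $(x+1,x+1)$, where $H-d=1/b_2-1/b_1$. It jumps at rate $b_1-b_2$ to $(x+1,x)$, where $H-d\ge-1/b_1$. Therefore
$$\cG(H-d)\ge b_2\Big(\frac1{b_2}-\frac1{b_1}\Big)-\frac{b_1-b_2}{b_1}=0,$$
which proves the claim.

Thus $H$ is a bounded submartingale along the pair. It tends to $0$, since both left rates tend to $r$. Hence $H(\tau,j,j)=0$, that is, $R^1\le R^2$. By symmetry $R^1=R^2$. So $\tilde Q^1=\tilde Q^2$, and $\tilde K_1/\tilde K_2$ is independent of $j$. By the equation it is a constant $c$. Multiplying $\tilde K_1\tilde Q^1=c\tilde K_2\tilde Q^2$ by $e^{I(V)}$ finishes the proof.
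\end{proof}

\section{Spreading and asymptotic phase}

In this section, we show that the backward chain issued from the interface has a limit as $t\to\infty$, and we use this limit to prove Theorem \ref{thm1}.

Let $U^\xi(t,i)=U(i-\xi,t)$. These are $\Lambda$-solutions started at $0$, and
\begin{equation}\label{Ucomp}
U^\xi\le U^{\xi'}\le e^{\Lambda(\xi'-\xi)}U^\xi\qquad(\xi\le\xi').
\end{equation}
Let $J=J_{U^0}$ be as in Lemma \ref{width}. For fixed $\xi$ and $k$, $U^\xi$ is bounded away from $0$ on $\{i\le J(t)+k\}$.

\begin{lemma}\label{speed}
If $t_n\to\infty$ and $D_\nu(0,t_n)$ is bounded, then $\liminf J(t_n)/t_n\ge h'(\nu)$. In particular, $J(t)\to\infty$ and $\limsup_{t\to\infty}J(t)/t=h'(\mu^+)$.
\end{lemma}

\begin{proof}
Let $\mu<\nu$, $c<h'(\mu)$, $t=t_n$ and $i=\lfloor ct\rfloor$. Take $w$ as in Lemma \ref{tail}(1), with $s=0$ and $\Psi(t,i)=\theta$. Under $Q^w_{t,i}\le\frac43P^\mu_{t,i}$, we have $X_0\to-\infty$ in probability. Since $U^0(0,j)=\delta_0\ge w(0,j)$ for $j\ll0$, Lemma \ref{ratio}(1) gives $U^0(t,i)\ge\theta/2$ for large $n$. Hence $J(t)\ge i-C$. The remaining claims follow by taking $\nu<\mu^*$, and from \eqref{record} together with $U^0\le C\psi_{\mu^+}$.
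\end{proof}

Fix $w=U^\xi$, and let $p$ be the fundamental solution of $\cL+q[w]$. By \eqref{doob},
$$Q^w_{t,i}(X_s=j)=w(s,j)\varphi_{t,i}(s,j),\qquad \varphi_{t,i}(s,j):=\frac{p(t,i;s,j)}{w(t,i)} .$$
A \emph{spine law} for $w$ is a probability measure $\Q$ on paths on $[0,\infty)$ such that, for every $t$, the conditional law of the path before $t$, given the path after $t$, is $Q^w_{t,X_t}$. Its \emph{weight} is $\varphi(s,j)=\Q(X_s=j)/w(s,j)$. We have
$$\varphi(s,j)=\sum_ip(t,i;s,j)\varphi(t,i)\qquad(s<t).$$
So $\varphi>0$, and $K=e^F\varphi$ solves $\pa_sK+\Delta K=q[w]K$. In forward time, $\Q$ is the Markov chain with rates $\sigma^{\pm1}\varphi/\varphi$. We write $\Q_{s,j}$ for this chain started at $(s,j)$, and $I=I_0^\infty$.

Multiply \eqref{tp} by $\varphi(t,i')$ and sum over $i'\ge i$. This shows that, for every spine law,
\begin{equation}\label{dom}
\frac{\varphi_{t,i}(s,j')}{\varphi_{t,i}(s,j)}\;\Q_{s,j}(X_t\ge i)\le\frac{\varphi(s,j')}{\varphi(s,j)}\qquad(j\le j',\ s<t).
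\end{equation}
We say that $(t,i)\to\infty$ \emph{along the interface} if $t\to\infty$ and $i-J(t)$ stays bounded.

\begin{proposition}\label{spine}
For each $\xi$ there is a spine law $\Q^\xi$ for $w=U^\xi$, with weight $\varphi^\xi$, such that the following hold with $\varphi_j:=\varphi^0(0,j)$.
\begin{itemize}
\item[(1)] As $(t,i)\to\infty$ along the interface, $Q^w_{t,i}\to\Q^\xi$ in total variation on bounded time intervals, and the laws of $I_0^t(w)$ are tight. Moreover, $\varphi_{t,i}(0,j)\le C\varphi_j$ for all $j\ge0$ and all large $t$.
\item[(2)] The laws $\Q^\xi$ are mutually equivalent and have trivial tails. Almost surely, the path makes infinitely many right jumps and $(\sigma^kw/w)(s,X_s)\to e^{-k\mu^+}$ as $s\to\infty$, for every $k\in\Z$.
\item[(3)] $\varphi_{j+1}/\varphi_j\to e^{\mu^+}$ as $j\to\infty$, and $\varphi^\xi(0,j)/\varphi_j$ is bounded above and away from $0$ for $j\ge0$.
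\end{itemize}
\end{proposition}

\begin{proof}
Let $(t,i)\to\infty$ along the interface.

\emph{Step 1. Tightness.} Apply Lemma \ref{ratio}(2) to $u=\sigma^kw\ge e^{-\Lambda k}w$, and use Lemma \ref{width}. We get
$$Q^w_{t,i}\big[\exp(-M_0e^{-\Lambda k}I_0^t(w))\big]\ge1-Ce^{-\mu_0k}\qquad(k\ge0).$$
So $I_0^t(w)$ is tight.

Fix $s$. By Lemma \ref{speed}, $w\ge c>0$ on $[0,\infty)\times\{j\le0\}$. If $X_s\le-L$, then either $I_0^t(w)\ge cT$ or the path makes at least $L$ jumps during $[s,s+T]$. The second event has probability at most $CT/L$, because the backward rates are bounded. Thus $X_s$ is tight from the left.

Let $\mu^+<\mu<\Lambda$, and let $\hat P_{s,j}$ be the forward walk with right rate $e^\mu$ and left rate $e^{-\mu}$. Along it, $\psi_\mu(r,X_r)=e^{F(r)-\ell(\mu)r+o(r)}$ decays exponentially, and $w\le C\psi_\mu$. Hence $\sum_jw(0,j)e^{\mu j}e^{-I(q[w])}\hat P_{0,j}$ is a nonzero finite measure. After normalization it is a spine law $\hat\Q$, with weight
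$$\hat\varphi(s,j)=c\,\psi_\mu(s,j)^{-1}\hat P_{s,j}\big[e^{-I_s^\infty(q[w])}\big].$$
The last expectation tends to $1$ as $j\to\infty$. Under $\hat\Q$ we have $X_r/r\to h'(\mu)$ and $w(r,X_r)\to0$, so $X_r-J(r)\to\infty$. By \eqref{dom} and $\varphi_{t,i}(s,0)\le1/w(s,0)$, we get $\varphi_{t,i}(s,j)\le C_se^{\mu j}$ for $j\ge0$ and large $t$. Since $w(s,j)\le C_se^{-\Lambda j}$, $X_s$ is also tight from the right.

Along a subsequence, the law of $X_s$ therefore converges for each integer $s$. Then $Q^w_{t,i}$ converges in total variation on bounded time intervals to a spine law $\Q$. Let $\varphi$ be its weight.

\emph{Step 2. Properties of a limit.} By tightness, $I(w)<\infty$ $\Q$-almost surely. From a point where $w\ge\ep$, the backward chain stays in place for one unit of time with probability at least $c$. It then adds at least $c\ep$ to $I(w)$, since $\pa_t\ln w$ is bounded. The strong Markov property gives
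$$c\,\Q\Big(\sup_{s\ge T}w(s,X_s)>\ep\Big)\le\Q\big(I_{T-1}^\infty(w)\ge c\ep\big).$$
Hence $w(s,X_s)\to0$ and $X_s-J(s)\to\infty$ almost surely. By Lemma \ref{width} and \eqref{Ucomp},
\begin{equation}\label{sumfinite}
I\Big(\sum_{k\ge0}\sigma^kw\Big)<\infty\qquad\Q\text{-almost surely}.
\end{equation}

Next, fix $j\le i$ and put $z(s,k)=p(t,i;s,k)-p(t,i;s,2j-1-k)$. Since $q[w]$ is nonincreasing in space,
$$-\pa_sz\ge\Delta z+(a-q[w])z\quad\text{for }k\ge j,\qquad z(s,j-1)=-z(s,j).$$
Also $z(t,k)\ge0$ for $k\ge j$. The comparison principle gives $z(s,j)\ge0$. Since $i\to\infty$, the weight $\varphi$ is nondecreasing in $j$. Thus the forward left rates of $\Q$ are at most $1$.

\emph{Step 3. The exponent of a limit.} By Lemma \ref{ratio}(1) and the convergence theorem for reversed submartingales, $(\sigma^kw/w)(s,X_s)$ has an almost sure limit $\rho_k$ as $s\to\infty$. The number of backward jumps of either direction in $[0,n]$ differs from the integral of the corresponding rate by $o(n)$ almost surely. This follows from the exponential martingale inequality and the Borel--Cantelli lemma. In particular, there are infinitely many jumps in each direction. Comparing the two sides of a jump gives $\rho_{k+1}=\rho_k\rho_1$. So $\rho_k=e^{-k\kappa}$ for a random $\kappa\ge0$.

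In forward time, right and left jumps thus have frequencies $e^\kappa$ and $e^{-\kappa}$. They change $\ln w(s,X_s)$ by $-\kappa+o(1)$ and $\kappa+o(1)$, respectively. Between jumps, $\pa_s\ln w=h(\kappa)+a-q[w]+o(1)$. Since $I(w)<\infty$, we obtain
$$X_s/s\to h'(\kappa),\qquad \ln w(s,X_s)=F(s)-\ell(\kappa)s+o(s).$$
As $w$ is bounded, $\kappa\ge\mu^+$.

Passing to the limit in \eqref{dom} for $\hat\Q$ gives
\begin{equation}\label{ratecomp}
\sigma\varphi/\varphi\le\sigma\hat\varphi/\hat\varphi .
\end{equation}
By the monotone coupling, $h'(\kappa)\le h'(\mu)$ for every $\mu\in(\mu^+,\Lambda)$. Hence $\kappa=\mu^+$.

\emph{Step 4. Conclusion.} By Steps 2 and 3 and \eqref{Ucomp}, Proposition \ref{liouville} applies to any two limits, with $r=e^{-\mu^+}$. For equal values of $\xi$ it shows that the two limits coincide, so the whole family converges to one law $\Q^\xi$. For $\xi\le\xi'$ it shows that $\Q^\xi$ and $\Q^{\xi'}$ are equivalent and, because $q[U^\xi]\le q[U^{\xi'}]$, that $\varphi^{\xi'}\le C\varphi^\xi$.

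Let $A$ be a tail event. Proposition \ref{liouville} also applies to the pair $e^F\varphi^\xi$ and $e^F\varphi^\xi\,(1+\Q^\xi_{s,j}(A))$, since the second chain has left rates at most $2$ and law proportional to $(1+1_A)\Q^\xi_{s,j}$. It shows that $1_A$ is almost surely constant. This proves (2).

The computation \eqref{rate}, with the nonincreasing potential $q[w]$, shows that the forward left rate of $\Q^\xi$ is a bounded submartingale. Its limit is $e^{-\mu^+}$, so $\varphi_{j+1}/\varphi_j\ge e^{\mu^+}$. By \eqref{ratecomp}, $\limsup\varphi_{j+1}/\varphi_j\le e^\mu$ for all $\mu\in(\mu^+,\Lambda)$. Together with $\varphi^{\xi+1}(0,j)=\varphi^\xi(0,j-1)$ and $\varphi^{\xi'}\le C\varphi^\xi$, this gives (3). Finally, the bound in (1) is \eqref{dom} for $\Q^\xi$, since $\Q^\xi_{0,0}(X_t\ge i)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u(t)=u(t;0,u^0)$.

\emph{Step 1. The mass of a solution.} By Lemma \ref{ratio}(1), $\min\{1,u/U^k\}(s,X_s)$ converges $\Q^k$-almost surely for each $k\in\Z$. Its expectation is nondecreasing in $s$ and positive at $s=0$. By Proposition \ref{spine}(2), the limit
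$$\cM(u)=\lim_{s\to\infty}\frac{u(s,X_s)}{U^0(s,X_s)}\in(0,\infty]$$
therefore exists, and is the same constant almost surely under every $\Q^\xi$. Comparing the two sides of a right jump gives
\begin{equation}\label{cov}
\cM(\sigma u)=e^{-\mu^+}\cM(u).
\end{equation}
By \eqref{Ucomp} and \eqref{cov}, $\xi\mapsto\cM(U^\xi)$ is continuous and maps $\R$ onto $(0,\infty)$.

\emph{Step 2. Convergence along the interface.} Let $w=U^\xi$. By Lemma \ref{ratio}(1),
$$(1-u/w)_+(t,i)\le Q^w_{t,i}\big[(1-u/w)_+(s,X_s)\big].$$
Let $(t,i)\to\infty$ along the interface, and then $s\to\infty$. We find that
\begin{equation}\label{lower}
(1-u/w)_+(t,i)\to0\qquad\text{if }\cM(u)\ge\cM(w).
\end{equation}

Suppose that $\sum\varphi_ju^0_j<\infty$. By Lemma \ref{ratio}(1) and Fatou's lemma,
$$\cM(u)-1\le\sum_{j\in\Z}u^0_j\varphi^0(0,j)<\infty .$$
Choose $\xi$ with $\cM(w)=\cM(u)$. For $L\ge1$, two applications of Lemma \ref{ratio}(1) give
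$$(u/w-1)_+(t,i)\le Q^w_{t,i}\big[\min\{L,(u/w-1)_+(s,X_s)\}\big]+\sum_j\big(u^0_j-Lw(0,j)\big)_+\varphi_{t,i}(0,j).$$
The first term tends to $0$ when $(t,i)\to\infty$ along the interface and then $s\to\infty$. For large $L$, the sum involves only $j\ge0$. By Proposition \ref{spine}(1), it tends to $0$ as $L\to\infty$, uniformly for large $t$. With \eqref{lower}, we conclude that $u/w\to1$ along the interface.

\emph{Step 3. Proof of (1).} The nonincreasing datum $\sup_{k\ge j}u^0_k$ also satisfies the summability condition, because $\sum_{0\le j\le k}\varphi_j\le C\varphi_k$. By Step 2 for this datum, $u(t,i)$ is uniformly small for $i\ge J(t)+k$ when $k$ and then $t$ are large.

Choose $j_0$ with $u^0_{j_0}>0$. The solution with datum $u^0_{j_0}1_{j=j_0}$ lies below $u$, is symmetric about $j_0$, and is nonincreasing in $|i-j_0|$. Apply Step 2 to it, and bound $u$ above by a homogeneous solution. This gives, for every nonzero datum,
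\begin{equation}\label{behind}
\lim_{k\to\infty}\limsup_{t\to\infty}\sup_{0\le i\le J(t)-k}|u(t,i)-u^+(t)|=0 .
\end{equation}
The convergence in (1) follows.

For uniqueness, let $\xi<\xi'$, $w=U^{\xi'}$ and $z=w-U^\xi$. Then $\cL z+(q[w]+M_0w)z\ge0$, so
$$(z/w)(t,J(t))\ge Q^w_{t,J(t)}\big[(z/w)(0,X_0)e^{-M_0I_0^t(w)}\big].$$
By Proposition \ref{spine}(1), the right side stays away from $0$.

\emph{Step 4. Proof of (2).} If $\cM(u)=\infty$, then \eqref{lower} holds for all $\xi$, and with \eqref{behind} it gives the conclusion of (2). It thus suffices to show that $\cM(u)<\infty$ implies $\sum\varphi_ju^0_j<\infty$.

Let $v^n$ be the solution whose datum is $\|u^0\|_\infty$ for $j<0$, $\max_{j\le k\le n}u^0_k$ for $0\le j\le n$, and $0$ for $j>n$. The $v^n$ increase to a solution $v\ge u$ that is nonincreasing in space. By comparison, $v^n\le CU^0+\sum_{k=0}^n\sigma^ku$. Hence $\cM(v^n)$ is bounded, by \eqref{cov}. Choose $w=U^\xi$ with $\cM(w)\ge2\Theta\sup_n\cM(v^n)$.

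Apply Lemma \ref{ratio}(2) to $v^n$ and $w$ at $(s,X_s)$, and average with respect to $\Q^\xi$. Letting $s\to\infty$ and then $n\to\infty$, we get $\Q^\xi[e^{-M_0I(v)}]\ge\frac12$. So $\Q^\xi_{0,j}[e^{-M_0I(v)}]\ge\frac12$ for some $j=j_1$. By the monotone coupling, this holds for all $j\ge j_1$.

Put $\zeta=(u/w)(0,X_0)e^{-M_0I(v)}$. The Feynman--Kac formula gives
$$(u/w)(s,X_s)\ge\Q^\xi[\zeta\mid X_r,\ r\ge s].$$
Since the tail is trivial, letting $s\to\infty$ (first with $\zeta$ truncated) yields
$$\frac{\cM(u)}{\cM(w)}\ge\Q^\xi[\zeta]\ge\frac12\sum_{j\ge j_1}u^0_j\varphi^\xi(0,j).$$
Proposition \ref{spine}(3) completes the proof.
\end{proof}

\section{Transition fronts}

In this section, we prove Theorem \ref{thm2}. We start with uniqueness, which will also be applied to limits of time translates of \eqref{main}.

\begin{proposition}\label{unique}
Assume only {\rm(H1)}, and let $\kappa>0$. Every element of $\cF_\kappa$ is nonincreasing in $i$. Any two elements are either identical or strictly ordered.
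\end{proposition}

\begin{proof}
It is enough to consider $t\le0$. Write $I=I_{-\infty}^t$, and let $u\in\cF_\kappa$. Lemma \ref{grad} and its reflection, with $\ell(\mu)>\|a\|_\infty$ and $s\to-\infty$, show that $u$ is regular. In particular $\pa_t\ln u$ is bounded, so $u$ has decay rate $\kappa$ at every time.

By Lemma \ref{ratio}(1), $(\sigma^ku/u)(s,X_s)$ has a $Q^u_{t,i}$-almost sure limit $\rho_k$ as $s\to-\infty$. There are infinitely many jumps in each direction, and comparing their two sides gives $\rho_k=\rho_1^k$. By assumption $\rho_1\ge e^{-\kappa}$. Lemma \ref{ratio}(1) also gives
$$Q^u_{t,i}\big[\min\{1,\rho_1^k\}\big]\le\frac{u(t,i+k)}{u(t,i)}=e^{-\kappa k+o(k)}\qquad(k\to\infty).$$
Thus $\rho_1=e^{-\kappa}$, and left jumps have frequency $e^\kappa$. The bounded submartingale $(\sigma u/u-1)_+$ tends to $0$, so $u$ is nonincreasing in $i$.

Let $v\in\cF_\kappa$, possibly equal to $u$. Since $v$ is regular, Lemma \ref{ratio}(2) gives
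$$Q^u_{t,i}(I(v)<\infty)=Q^u_{t,i}(I(\sigma^kv)<\infty)\ge1-\Theta\,\frac{v(t,i+k)}{u(t,i)}\to1\qquad(k\to\infty).$$
Put $\bar v=\sum_{k\ge0}\sigma^kv$. The process
$$\sum_{k\ge0}\frac{\sigma^kv}u(s,X_s)\,e^{I_s^t(q[u]-q[\sigma^kv])}$$
is a nonnegative $Q^u_{t,i}$-martingale with finite mean, so almost all its paths are bounded. Since $q[\sigma^kv]\le M_0v$ and $I(v)<\infty$, the ratio $\bar v/u$ is bounded along almost every path. As $I(u)<\infty$, we get $I(\bar v)<\infty$ almost surely.

Proposition \ref{liouville}, with $\tau=-t$, now applies to $e^{-F}u$ and $e^{-F}v$. It gives
$$u\,e^{I(q[u])}Q^u=c\,v\,e^{I(q[v])}Q^v .$$
Exchanging $u$ and $v$ if necessary, assume $c\le1$. Then $v(s,j)\ge u(s,j)Q^u_{s,j}[e^{-I_{-\infty}^s(q[v])}]$ for all $s\le 0$ and $j\in\Z$. By Lemma \ref{ratio}(1),
$$(1-v/u)_+(t,i)\le Q^u_{t,i}\big[1-e^{-I_{-\infty}^s(q[v])}\big]\to0\qquad(s\to-\infty).$$
Hence $u\le v$, and the strong comparison principle finishes the proof.
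\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) If $\mu>\mu^-$, then $F(t)-F(s)-\ell(\mu)(t-s)\to-\infty$ along some sequence $s\to-\infty$. Apply Lemma \ref{grad} and its reflection, and let $\mu\downarrow\mu^-$.

(2) Fix $0<\alpha<u^+(0)$. For $s\ll0$, continuity in the majorant gives a $\mu$-solution $u_s$ started at $s$ with $u_s(0,0)=\alpha$. Along a sequence $s\to-\infty$, $u_s$ converges locally uniformly to an entire solution $u$, with $0<u<u^+$ and $\sigma^{-1}u\le e^\mu u$. By Lemma \ref{width}, $J_{u_s}(t)$ stays bounded for each $t$, and the uniform estimates of that lemma pass to the limit. So $u$ is a transition front.

Property \eqref{steep} also passes to the limit. If $0<\mu_1<\nu<\mu$ and $D_\nu(-\infty,t)\le D$, then
\begin{equation}\label{frontsteep}
u(t,i)<\theta(\mu_1,\nu,D)\quad\Longrightarrow\quad u(t,i+k)\le2e^{-\mu_1k}u(t,i)\quad(k\ge0).
\end{equation}
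Since $\nu<\mu^-$, this applies at $t=0$ and shows that $u\in\cF_\mu$.

By Proposition \ref{unique}, $\cF_\mu$ contains exactly one solution $u^\alpha$ with $u^\alpha(0,0)=\alpha$, and $u^\alpha$ increases strictly with $\alpha$. It has no other elements, since entire solutions other than $u^+$ lie strictly below $u^+$. A one-sided limit of $u^\alpha$ at an interior value of $\alpha$ lies between two elements of $\cF_\mu$ and keeps the ratio bound, so it belongs to $\cF_\mu$. Hence $u^\alpha$ is continuous in $\alpha$.

The shift $\sigma$ is a bijection of $\cF_\mu$. So $\sigma u^\alpha=u^{g(\alpha)}$, where $g$ is an increasing homeomorphism of $(0,u^+(0))$ with $g(\alpha)<\alpha$. Choose a decreasing homeomorphism $\alpha:\R\to(0,u^+(0))$ such that $\alpha(x+1)=g(\alpha(x))$, and put
$$\Phi_\mu(x,t)=u^{\alpha(x)}(t,0).$$
Then $\Phi_\mu(i+x,t)=u^{\alpha(x)}(t,i)$, which proves (2).
\end{proof}

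\section{Convergence to transition fronts}

In this section, we prove Theorem \ref{thm3}. Throughout, $u^0$ has effective exponent $\bar\mu$ and $u(t)=u(t;0,u^0)$. We first estimate the local decay of $u$ at large times.

\begin{lemma}\label{local}
Let $0<\mu_1<\nu$, $\mu_1\ne\bar\mu$ and $D\ge0$. There is $\eta\in(0,\delta_0)$ such that the following holds whenever
$$t_n\to\infty,\qquad D_\nu(0,t_n)\le D,\qquad 0\le i_n=O(t_n),\qquad u(t_n,i_n)\le\eta .$$
\begin{itemize}
\item[(1)] If $\mu_1<\bar\mu$, then for all large $n$, $u(t_n,i_n+k)\le8\eta e^{-\mu_1k}$ for all $k\ge0$.
\item[(2)] If $\mu_1>\bar\mu$, then $u(t_n,i_n+k-1)\le e^{\mu_1}u(t_n,i_n+k)+o(1)$ for each $k\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\mu_2<\nu$ strictly between $\mu_1$ and $\bar\mu$. Let $\theta<\delta_0$ be valid in Lemma \ref{tail} for both $\mu_1$ and $\mu_2$, and put $\eta=\theta/4$. We drop the index $n$ and set
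$$\Psi_m=\psi_{\mu_m}/\psi_{\mu_m}(t,i),\qquad j_m=i-h'(\mu_m)t\qquad(m=1,2).$$

Let $\ep>0$, and let $v$ be a $(\bar\mu+\ep)$-solution started at $0$. We claim that, for some $k=k(\ep)$,
\begin{equation}\label{vbound}
\sigma^kv\le2u+o(1)\quad\text{at large times, uniformly on the nonnegative sites}.
\end{equation}
Theorem \ref{thm1}, applied to a finitely supported datum below $u^0$, gives $\xi$ with $U^\xi\le u+o(1)$ on these sites. If $\bar\mu=\mu^+$, then Theorem \ref{thm1}(1) applies to $v$, and $\sigma^kv\le U^\xi+o(1)$ for large $k$. If $\bar\mu<\mu^+$, then for large $k$ the inequality $\sigma^kv\le u+U^\xi$ holds on $\Z$ at time $0$, and hence at all later times. This proves \eqref{vbound}.

Let $w$ be the $\mu_2$-solution started at $0$ with majorant $2\theta\Psi_2$. At $(t,i)$ we have $w\ge3\theta/2$ and $\sigma^kv\le\theta/2+o(1)$. So the barriers for the pair $(\sigma^kv,w)$ have $Q^w_{t,i}$-probability at least $1/2$. Since $Q^w_{t,i}\le\frac43P^{\mu_2}_{t,i}$, one of them ends at a site $j_2+o(t)$. Comparing the two data there gives
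$$\ln\Psi_2(0,j_2)\ge-(\bar\mu+\ep)(j_2)_+-o(t).$$
On the other hand,
$$\ln\Psi_2(0,j_2)=\ell(\mu_2)t-F(t)\le D-(\ell(\nu)-\ell(\mu_2))t .$$
Hence $j_2>0$ for large $n$. Since $j_2=O(t)$ and $\ep$ is arbitrary,
$$\ln\Psi_2(0,j)\ge-\bar\mu j+(\bar\mu-\mu_2)(j-j_2)-o(t)\qquad\text{uniformly in }j\in\Z .$$

Let $\Gamma$ be the half-line with endpoint $(j_1+j_2)/2$ that contains $j_1$. On $\Gamma$ we have $(\bar\mu-\mu_2)(j-j_2)=|\bar\mu-\mu_2||j-j_2|$ and $|j-j_2|\ge ct$. Moreover, $\ln u^0_j\le-\bar\mu j+\ep j_++C_\ep$ on $\Z$ for each $\ep>0$. Therefore $u^0_j\le e^{-ct}\Psi_2(0,j)$ on $\Gamma$, for some $c>0$ and all large $n$. Since $\cL\Psi_2=0$,
\begin{equation}\label{negl}
e^{F(t)}P_{t,i+k}\big[u^0_{X_0};\ X_0\in\Gamma\big]\le e^{-ct-\mu_2k}\qquad(k\in\Z).
\end{equation}

If $\mu_1>\bar\mu$, then $\Gamma$ is a left half-line, and (2) follows from \eqref{negl} and Lemma \ref{grad} with $s=0$ and $\mu=\mu_1$.

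If $\mu_1<\bar\mu$, then $\Gamma$ is a right half-line. Let $w$ now be the $\mu_1$-solution started at $0$ with majorant $\theta\Psi_1$. Then $w(t,i)\ge3u(t,i)$. As above, the pair $(u,w)$ has a barrier ending at a site $j_1+o(t)$. Lemma \ref{barrier} and \eqref{negl} give
$$u(t,i+k)\le\theta e^{-\mu_1k}+e^{-ct-\mu_2k}\qquad(k\ge0),$$
which implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1. The interface of $u$.} Take $\mu_1<\nu<\min\{\bar\mu,\mu^*\}$ in Lemma \ref{local}, so that $D_\nu(0,t)$ is bounded for all $t$. Denote the resulting $\eta$ by $\eta_0$. Let $N(t)$ be the smallest $i\ge0$ with $u(t,i)\le\eta_0$. Then $N(t)=O(t)$, because $u\le C\psi_{\mu_1}$, and $N(t)\to\infty$ by \eqref{behind}. Lemma \ref{local}(1) gives
\begin{equation}\label{ahead}
u(t,N(t)+k)\le8\eta_0e^{-\mu_1k}\qquad(k\ge0,\ t\text{ large}).
\end{equation}
As in Lemma \ref{width}, it follows that $N(t)\le N(t-T)+C(1+T)$ when $t-T$ is large. Using (A) away from the origin and \eqref{behind} near it, we get
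\begin{equation}\label{behind2}
\lim_{k\to\infty}\limsup_{t\to\infty}\sup_{0\le i\le N(t)-k}|u(t,i)-u^+(t)|=0 .
\end{equation}

\emph{Step 2. Limits of $u$.} Let $t_n\to\infty$ and $N_n=N(t_n)$. Along a subsequence, $f(t_n+\cdot,z)$ converges weakly-$*$ in $L^\infty(\R)$ for every $z\ge0$, and the limit $f_\infty$ can be chosen to satisfy (H1). We may also assume that $u(t_n+\cdot,N_n+\cdot)$ converges locally uniformly to a function $u_\infty$. By the integral form of \eqref{main} and the uniform Lipschitz bound, $u_\infty$ is an entire solution of the equation with $f_\infty$. Write $\cF^\infty_\kappa$ for the classes $\cF_\kappa$ of that equation.

The solution $u_\infty$ is positive, since $u_\infty(0,-1)\ge\eta_0$. By \eqref{ahead} it decays exponentially as $i\to\infty$ at time $0$. It is regular by Lemma \ref{grad}, so it decays exponentially at every time.

The quantity $D_\nu(0,t_n)$ is nondecreasing in $\nu$. After a diagonal extraction, there is $\hat\mu$ such that it is bounded for $\nu<\hat\mu$ and tends to $\infty$ for $\nu>\hat\mu$. We have $\mu^*\le\hat\mu\le\mu^+$, the second inequality because $D_\nu(0,t)\ge\ell(\nu)t-F(t)$. We claim that
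\begin{equation}\label{uclass}
u_\infty\in\cF^\infty_\kappa,\qquad \kappa=\min\{\bar\mu,\hat\mu\}.
\end{equation}

If $\nu>\hat\mu$, there are $s_n\in[0,t_n]$ with $F(t_n)-F(s_n)-\ell(\nu)(t_n-s_n)\to-\infty$. In particular $t_n-s_n\to\infty$. Applying Lemma \ref{grad} on $[s_n,t_n+t]$ for each fixed $t$ gives $\sigma^{-1}u_\infty\le e^{\hat\mu}u_\infty$.

If $\nu<\hat\mu$, then $D_\nu(0,t_n+t)$ is bounded for each fixed $t$. So Lemma \ref{local} applies at the points $(t_n+t,N_n+k_0)$ when $k_0$ is large. If $\bar\mu<\hat\mu$, part (2) of that lemma gives $\sigma^{-1}u_\infty\le e^{\bar\mu}u_\infty$. Part (1) gives $u_\infty(0,k)\le C_{\mu_1}e^{-\mu_1k}$ for every $\mu_1<\kappa$. This proves \eqref{uclass}.

\emph{Step 3. Limits of $\Phi_\beta$.} Let $0<\beta\le\mu^-$, and let $y_n$ be real numbers such that
$$\Phi_\beta(N_n-y_n,t_n)\to u_\infty(0,0)\in(0,\delta_0).$$
Since $\Phi_\beta$ defines a transition front, the interface of $\Phi_\beta(\cdot-y_n,t_n)$ stays within bounded distance of $N_n$. Let $v_\infty$ be a subsequential limit of $\Phi_\beta(N_n+\cdot-y_n,t_n+\cdot)$.

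As in Step 2, $\sigma^{-1}v_\infty\le e^{\kappa'}v_\infty$ with $\kappa'=\min\{\beta,\hat\mu\}$. For $\nu<\kappa'$, the numbers
$$D_\nu(-\infty,t_n)\le D_\nu(-\infty,0)+D_\nu(0,t_n)$$
are bounded. So \eqref{frontsteep} shows that $v_\infty(0,k)\le C_{\mu_1}e^{-\mu_1k}$ for every $\mu_1<\kappa'$. Since $\hat\mu\le\mu^+$, we conclude that
\begin{equation}\label{vclass}
v_\infty\in\cF^\infty_{\kappa'},\qquad \kappa'=\min\{\beta,\mu^+,\hat\mu\}.
\end{equation}

\emph{Step 4. Proof of (1).} Suppose that $\min\{\beta,\mu^+\}=\bar\mu$. For large $t$, define $y(t)$ by
$$\Phi_\beta(N(t)-y(t),t)=u(t,N(t)).$$
Take any sequence $t_n\to\infty$, and apply Steps 2 and 3 with $y_n=y(t_n)$. Then $\kappa=\kappa'$ and $u_\infty(0,0)=v_\infty(0,0)$. Proposition \ref{unique} gives $u_\infty=v_\infty$. Hence $u(t,i)-\Phi_\beta(i-y(t),t)\to0$ when $i-N(t)$ is bounded. By \eqref{ahead}, \eqref{behind2} and the transition front property of $\Phi_\beta$, the convergence is uniform in $i\ge0$.

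Conversely, suppose that $\min\{\beta,\mu^+\}\ne\bar\mu$. Choose $\nu<\mu^+$ greater than the smaller of these two numbers, and take $t_n$ as in \eqref{record}. Then $\hat\mu\ge\nu$, so $\kappa\ne\kappa'$. Convergence in shape would give $u_\infty(0,\cdot)=v_\infty(0,\cdot)$. This is impossible, since by \eqref{uclass} and \eqref{vclass} their decay rates differ.

\emph{Step 5. Proof of (2).} Take $\mu^-<\nu<\bar\mu$ and $t_n$ as in \eqref{record}. Then $u_\infty(0,\cdot)$ is positive and has decay rate $\kappa>\mu^-$. By Theorem \ref{thm2}(1), it cannot be a pointwise limit of sequences $v^n(t_n,N_n+\cdot)$ with $v^n$ entire solutions of \eqref{main}.

\emph{Step 6. Proof of (3).} Let $v^y(t,i)=\Phi_\beta(i-y,t)$. Since $\beta>\mu^+$, each $v^y(0,\cdot)$ satisfies the condition of Theorem \ref{thm1}(1). By the proof of that theorem, it is enough to find $y$ with $\cM(v^y)=\cM(u)$. In view of \eqref{cov}, we only need $\cM(v^y)$ to be continuous in $y$.

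Let $y<y'$ lie in a fixed bounded interval. Since $\beta<\Lambda$ and $\delta_0<u^+(0)$, there is $\xi$, depending only on the interval, such that $v^y\ge U^\xi$ for $t\ge0$. Then $z=v^{y'}-v^y$ satisfies $\cL z+q[U^\xi]z\le0$. The submartingale property and Fatou's lemma give
$$0\le\cM(v^{y'})-\cM(v^y)\le\cM(U^\xi)\sum_{j\in\Z}z(0,j)\varphi^\xi(0,j).$$
By dominated convergence, the right side tends to $0$ as $y'-y\to0$. This completes the proof.
\end{proof}

\end{document}
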